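\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{MTthm}{Milliken--Taylor theorem}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{\vspace{-0.7cm}A tower-type bound for the Milliken--Taylor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Milliken--Taylor numbers are bounded by a tower whose height is linear in a classical Ramsey number, which determines their level in the Grzegorczyk hierarchy. For the finite form of Hindman's theorem with $k$ ordered blocks, a tower of height $2k-2$ suffices, whatever the number of colours.
\end{abstract}

\section{Introduction}

The Milliken--Taylor theorem~\cite{M75, T76} is a common generalisation of Ramsey's theorem and Hindman's theorem~\cite{H74}. Its finite form is stated in terms of \emph{blocks}, that is, non-empty subsets of $[n] = \{1, \dots, n\}$. We write $X < Y$ if every element of $X$ is smaller than every element of $Y$ and call blocks $D_1 < \dots < D_k$ a \emph{block sequence} of length $k$. Given such a sequence and a set $I \subseteq [k]$, we put
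\[D_I = \bigcup_{i \in I} D_i.\]

\begin{MTthm}
For all positive integers $d \leq k$ and $r$, there is an $n$ with the following property. Whenever the block sequences of length $d$ in $[n]$ are $r$-coloured, there is a block sequence $D_1 < \dots < D_k$ in $[n]$ such that $(D_{I_1}, \dots, D_{I_d})$ has the same colour for all block sequences $I_1 < \dots < I_d$ in $[k]$.
\end{MTthm}

Let $MT(d,k,r)$ be the least such $n$. The growth of these numbers is usually measured in the Grzegorczyk hierarchy. Here $\mathcal{E}^3$ corresponds to towers of fixed height, $\mathcal{E}^4$ to a fixed number of compositions of the tower function and each later class to one more level of iteration. Colouring a block sequence by its set of minima shows that $MT(d,k,r) \geq R_d(k;r)$, the $r$-colour Ramsey number of the complete $d$-uniform hypergraph on $k$ vertices. By the Erd\H{o}s--Hajnal stepping-up lemma (see~\cite{GRS}), this rules out a bound in $\mathcal{E}^3$. The best upper bound we know of in the literature lies in $\mathcal{E}^6$ (see Dodos and Kanellopoulos~\cite{DK16} and Tyros~\cite{Ty}, and compare~\cite{OA}), a level above even Shelah's bound~\cite{S88} for the Hales--Jewett theorem.

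We show that the correct class is $\mathcal{E}^4$. Let $\tw_0(x) = x$ and $\tw_{i+1}(x) = 2^{\tw_i(x)}$.

\begin{theorem} \label{main}
If $k > d \geq 2$, $r \geq 2$ and $N = R_{d-1}(k-1;r)$, then
$$MT(d,k,r) \leq \tw_{2N+2}(2N).$$
\end{theorem}

This gives a bound in $\mathcal{E}^4$, since $N$ has one by the theorem of Erd\H{o}s and Rado~\cite{ER52}. It does not determine the height of the tower, where a large gap remains.

The case $d = 1$ is the finite form of Hindman's theorem and we write $H(k,r) = MT(1,k,r)$. Because the blocks must be ordered, and not only disjoint, the standard proof first uses Ramsey's theorem to make the colour of a set depend only on its size and then applies Folkman's theorem on finite sums. The result is in $\mathcal{E}^4$ by work of Taylor~\cite{T81}, but it is a tower whose height is roughly a Folkman number, which is at least exponential in $r$ and doubly exponential in $k$~\cite{BENTW}. Our method makes the height linear in $k$ and independent of $r$.

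\begin{theorem} \label{hindman}
If $k \geq 1$ and $r \geq 2$, then
$$H(k,r) \leq \tw_{2k-2}(5r).$$
\end{theorem}

Bounds whose height is independent of $r$ were found by Sanders~\cite{Sa} for partition regular linear systems and by Bishnoi and Kucheriya~\cite{BK} for subspaces of $\mathbb{F}_2^n$, but their arguments do not apply to ordered blocks. We share with Sanders' proof, which builds on work of Shkredov and of Chapman and Prendiville, the device of keeping a separate base point for each colour. Finding unions inside monochromatic cubes goes back at least to Taylor~\cite{T81} and our final reduction to Ramsey's theorem is that of Erd\H{o}s and Rado.

The key idea comes from Conlon's doubly exponential bound~\cite{C22} for the Hales--Jewett theorem on three letters. He weakens Shelah's cube lemma to a one-sided statement, so that each step need only record the position and colours of the structure already found and therefore costs a power rather than an exponential. We prove a one-sided lemma for ordered blocks, where nothing may be left between the blocks of the cube, and then use the same economy to run through all $r$ colours.

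\section{The proof}

If $\mu$ is a probability distribution on the blocks in $[m]$ and $W$ is an interval of length $m$, a \emph{$\mu$-random block in $W$} is a sample from $\mu$ translated into $W$.

We begin with the one-sided cube lemma. It produces a block $X$ which can absorb any of the blocks $E_1, \dots, E_t$ to its right without changing the colour of a sequence that starts with $X$. The averaging step is the one from the cube lemmas of Hilbert and Szemer\'edi (see~\cite{GRS}). The colouring is allowed to be random because, in the application, the points of $[m]$ will themselves be random blocks.

\begin{lemma} \label{cube}
For all integers $t \geq 0$ and $Q \geq 2$, there are $m \leq Q^{5^t - 1}$ and a probability distribution $\mu$ on the blocks in $[m]$ with the following property. Suppose that, on a finite probability space $\Omega$, we are given an event $A(S)$ for each block $S$ in $[m]$, with
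\[\sum_S \mu(S) \PP(A(S)) \geq 1/Q,\]
and a random colouring $\phi$ of the block sequences of all lengths in $[m]$, using a fixed set of at most $Q$ colours. Then there are blocks $X < E_1 < \dots < E_t$ in $[m]$ and an event $B$ with $\PP(B) \geq Q^{-5^t}$ such that
\begin{itemize}
\item[(i)] $B \subseteq A(X \cup E_I)$ for all $I \subseteq [t]$;
\item[(ii)] if $e \geq 0$ and $I < J_1 < \dots < J_e$ are subsets of $[t]$ with $J_1, \dots, J_e$ non-empty, then, everywhere on $B$,
\[\phi(X \cup E_I, E_{J_1}, \dots, E_{J_e}) = \phi(X, E_{J_1}, \dots, E_{J_e}).\]
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $t$. For $t = 0$, take $m = 1$, $X = \{1\}$ and $B = A(X)$.

For $t \geq 1$, let $m'$ and $\mu'$ be given by the lemma with parameters $t-1$ and $Q^5$. Put $L = 2Q^2$ and $m = Lm'$, so that $m \leq Q^3 \cdot Q^{5^t - 5} \leq Q^{5^t-1}$. Split $[m]$ into intervals $W_1 < \dots < W_L$ of length $m'$ and let $S_1, \dots, S_L$ be independent, with $S_i$ a $\mu'$-random block in $W_i$. We take $\mu$ to be the distribution of $S_1 \cup \dots \cup S_q$, where $q \in [L]$ is uniform and independent of the $S_i$.

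Given $A$ and $\phi$, choose a colour $c$ such that the events $A^*(S) = A(S) \cap \{\phi(S) = c\}$ satisfy $\sum_S \mu(S) \PP(A^*(S)) \geq Q^{-2}$. Sample $\omega \in \Omega$ independently of the $S_i$ and, for $q \in [L]$, let $G_q$ be the event that $\omega \in A^*(S_1 \cup \dots \cup S_q)$. If $Z$ counts the $G_q$ which occur, then $\EE Z \geq L/Q^2 = 2$, so $\EE \binom{Z}{2} \geq \EE(Z - 1) \geq 1$. Hence there are $p < q$ with
\[\PP(G_p \cap G_q) \geq \frac{2}{L^2} \geq Q^{-5}.\]
Fix values for all the $S_i$ with $i \neq p$ so that the conditional probability of $G_p \cap G_q$ is still at least $Q^{-5}$ and set
\[P = S_1 \cup \dots \cup S_{p-1}, \qquad E_t = S_{p+1} \cup \dots \cup S_q.\]
Then $P < W_p < E_t$ and $E_t$ is non-empty.

For each block $S$ in $W_p$, let
\[A'(S) = A^*(P \cup S) \cap A^*(P \cup S \cup E_t).\]
The average of $\PP(A'(S))$ over a $\mu'$-random block $S$ in $W_p$ is at least $Q^{-5}$. For each block sequence $S < Y_1 < \dots < Y_e$ in $W_p$ with $e \geq 0$, let $\phi'(S, Y_1, \dots, Y_e)$ be the triple
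\[\big(\phi(P \cup S, Y_1, \dots, Y_e),\ \phi(P \cup S, Y_1, \dots, Y_e \cup E_t),\ \phi(P \cup S, Y_1, \dots, Y_e, E_t)\big),\]
where the middle entry means $\phi(P \cup S \cup E_t)$ if $e = 0$. As $\phi'$ uses at most $Q^3$ colours, the induction hypothesis applies to $A'$ and $\phi'$. It gives blocks $X' < E_1 < \dots < E_{t-1}$ in $W_p$ and an event $B$ of probability at least $(Q^5)^{-5^{t-1}} = Q^{-5^t}$. Let $X = P \cup X'$.

For any $I \subseteq [t]$, we have $B \subseteq A'(X' \cup E_{I \setminus \{t\}}) \subseteq A^*(X \cup E_I)$. This proves (i) and also the case $e = 0$ of (ii), where both sides equal $c$. If $e \geq 1$, then $J_e$ is the only one of $I, J_1, \dots, J_e$ which can contain $t$, so there are three cases. If $t \notin J_e$, apply (ii) for $\phi'$ to $I, J_1, \dots, J_e$ and read off the first entry. If $t \in J_e$ and $J_e \neq \{t\}$, apply it to $I, J_1, \dots, J_e \setminus \{t\}$ and read off the second. If $J_e = \{t\}$, apply it to $I, J_1, \dots, J_{e-1}$ and read off the third. In each case, we obtain (ii) for $\phi$.
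\end{proof}

Now let $\chi$ be a colouring of the block sequences of all lengths in $[n]$. Say that a block sequence $D_1 < \dots < D_k$ is \emph{stable} if, as $I_1 < \dots < I_e$ ranges over the block sequences of all lengths in $[k]$, the colour $\chi(D_{I_1}, \dots, D_{I_e})$ is a function of the set
\[\{\min I_1, \dots, \min I_{e-1}\}.\]
In particular, taking $e = 1$, all non-empty unions of the $D_i$ have the same colour. Let $F(k,r)$ be the least $n$ for which every such $r$-colouring has a stable sequence of length $k$, so that $F(1,r) = H(1,r) = 1$. The next lemma says that one more block costs two exponentials, however many colours there are.

\begin{lemma} \label{step}
Let $k \geq 1$ and $r \geq 2$. If $t = F(k,r^2)$, then $F(k+1,r) \leq r^{7^{rt}}$. If $t = H(k,r)$, then $H(k+1,r) \leq r^{7^{rt}}$.
\end{lemma}

\begin{proof}
We first treat $F$. For $1 \leq j \leq r+1$, let $Q_j = r^{7^{(j-1)t}}$ and, for $j \leq r$, let $m_j$ and $\mu_j$ be given by Lemma~\ref{cube} with parameters $t$ and $Q_j$. Working downwards, we define integers $n_j$ and distributions $\nu_j$ on the blocks in $[n_j]$. Let $n_{r+1} = 1$, which determines $\nu_{r+1}$. For $j \leq r$, let $n_j = m_j n_{j+1}$, split $[n_j]$ into $m_j$ intervals of length $n_{j+1}$ and choose independent $\nu_{j+1}$-random blocks $C_1 < \dots < C_{m_j}$, one in each interval. Then $\nu_j$ is the distribution of $C_S$, where $S$ is an independent sample from $\mu_j$. Since $5^t \leq 7^t - 1$,
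\[n_1 = m_1 \cdots m_r \leq r^{5^t(1 + 7^t + \dots + 7^{(r-1)t})} \leq r^{7^{rt}}.\]

Suppose that $\chi$ is an $r$-colouring of the block sequences in $[n_1]$ with no stable sequence of length $k+1$. We prove the following statement for $j = 1, \dots, r+1$.

\begin{quote}
$(*)_j$ There are an interval $W \subseteq [n_1]$ of length $n_j$, possibly empty sets $P_1, \dots, P_j \subseteq [n_1]$, each lying to the left of $W$, and distinct colours $c_1, \dots, c_j$ such that, with probability at least $1/Q_j$, a $\nu_j$-random block $C$ in $W$ satisfies $\chi(P_a \cup C) = c_a$ for all $a \in [j]$.
\end{quote}

\noindent
This will be a contradiction, as $(*)_{r+1}$ requires $r+1$ colours. For $(*)_1$, take $W = [n_1]$, $P_1 = \emptyset$ and $c_1$ the most likely colour of $C$.

Assume $(*)_j$ for some $j \leq r$. Let $\Omega$ be the probability space of the blocks $C_1, \dots, C_{m_j}$ in the definition of $\nu_j$, translated into $W$. For a block $S$ in $[m_j]$, let $A(S)$ be the event that $\chi(P_a \cup C_S) = c_a$ for all $a \in [j]$. For a block sequence $Y_1 < \dots < Y_e$ in $[m_j]$, let
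\[\phi(Y_1, \dots, Y_e) = \big(\chi(P_a \cup C_{Y_1}, C_{Y_2}, \dots, C_{Y_e})\big)_{a \in [j]}.\]
Then $\sum_S \mu_j(S) \PP(A(S)) \geq 1/Q_j$ and $\phi$ uses at most $r^j \leq Q_j$ colours. Let $X < E_1 < \dots < E_t$ and $B$ be given by Lemma~\ref{cube}.

Fix an outcome in $B$ and write $X_a = P_a \cup C_X$ and $U_i = C_{E_i}$. For each $a \in [j]$, we have $X_a < U_1 < \dots < U_t$ and, for all index sets as in (i) and (ii), respectively,
\begin{align}
\chi(X_a \cup U_I) & = c_a, \label{one}\\
\chi(X_a \cup U_I, U_{J_1}, \dots, U_{J_e}) & = \chi(X_a, U_{J_1}, \dots, U_{J_e}). \label{two}
\end{align}
Define an $r^2$-colouring of the block sequences in $[t]$ by
\[\chi'(J_1, \dots, J_e) = \big(\chi(U_{J_1}, \dots, U_{J_e}),\ \chi(X_b, U_{J_1}, \dots, U_{J_e})\big),\]
where $b \in [j]$ is the index with $c_b = \chi(U_{J_1})$ if there is one and $b = 1$ otherwise. Since $t = F(k,r^2)$, there is a sequence $T_1 < \dots < T_k$ in $[t]$ which is stable for $\chi'$. Let $D_i = U_{T_i}$. By the first entry of $\chi'$, the sequence $D_1 < \dots < D_k$ is stable for $\chi$. Let $c$ be the common colour of its non-empty unions.

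We claim that $c \notin \{c_1, \dots, c_j\}$. Suppose instead that $c = c_a$ and put $D_0 = X_a$. Take non-empty subsets $I_1 < \dots < I_e$ of $\{0, 1, \dots, k\}$ and let $M = \{\min I_1, \dots, \min I_{e-1}\}$. If $M$ is empty, then $e = 1$ and $\chi(D_{I_1}) = c$, where we use \eqref{one} when $0 \in I_1$. If $M$ is non-empty and $0 \notin M$, then $D_0$ is not used and $\chi(D_{I_1}, \dots, D_{I_e})$ is a function of $M$ by the stability of $D_1 < \dots < D_k$. If $0 \in M$, then $e \geq 2$ and \eqref{two} gives
\[\chi(D_{I_1}, \dots, D_{I_e}) = \chi(X_a, D_{I_2}, \dots, D_{I_e}).\]
Since $\chi(D_{I_2}) = c_a$, this is the second entry of $\chi'(T_{I_2}, \dots, T_{I_e})$, which is a function of $M \setminus \{0\}$. Thus $D_0 < D_1 < \dots < D_k$ is stable, contrary to our assumption, and the claim follows.

We have shown that for every outcome in $B$ there is a non-empty $T \subseteq [t]$ such that $\chi(C_{E_T}) \notin \{c_1, \dots, c_j\}$. We record only this set and its colour. There are at most $2^t r \leq Q_j^{t+1}$ possibilities, so a single set $T$ and a single new colour $c_{j+1}$ serve on an event $B' \subseteq B$ with
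\[\PP(B') \geq Q_j^{-5^t - t - 1} \geq Q_j^{-7^t} = 1/Q_{j+1}.\]
Everywhere on $B'$, we have
\[\chi(P_a \cup C_{X \cup E_T}) = c_a \ \mbox{ for all } a \in [j] \qquad \mbox{and} \qquad \chi(C_{E_T}) = c_{j+1}.\]
All $j+1$ of these sets end in the same random block $C_i$, where $i = \max E_T$. Fix values for the $C_h$ with $h \neq i$ so that the conditional probability of $B'$ is at least $1/Q_{j+1}$. By independence, $C_i$ is still a $\nu_{j+1}$-random block in the $i$th subinterval of $W$. Therefore, $(*)_{j+1}$ holds for this subinterval, with the sets
\[P_a \cup C_{(X \cup E_T) \setminus \{i\}} \ \mbox{ for } a \in [j] \qquad \mbox{and} \qquad C_{E_T \setminus \{i\}}.\]
This proves the bound for $F$.

For $H$, take $t = H(k,r)$ and suppose that $\chi$ is an $r$-colouring of the blocks in $[n_1]$ such that no block sequence of length $k+1$ has all its non-empty unions in one colour. Extend $\chi$ arbitrarily to longer sequences and run the same argument, replacing $\chi'$ by the $r$-colouring $J \mapsto \chi(U_J)$ of the blocks in $[t]$. This again gives $D_1 < \dots < D_k$ whose non-empty unions have a common colour $c$. If $c = c_a$, then \eqref{one} shows that all non-empty unions of $X_a, D_1, \dots, D_k$ have colour $c$. Hence $c$ is a new colour and the rest of the argument is unchanged.
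\end{proof}

It remains to iterate Lemma~\ref{step}. If $R \geq r \geq 2$ and $t \geq 1$, then both $5R$ and $r^{7^{rt}}$ are at most $2^{2^{4Rt}}$, so
\begin{equation} \label{three}
5R \cdot r^{7^{rt}} \leq \tw_2(5Rt).
\end{equation}
With $R = r$, this gives $5rH(k+1,r) \leq \tw_2(5rH(k,r))$. Since $H(1,r) = 1$, Theorem~\ref{hindman} follows.

For Theorem~\ref{main}, we first show that $MT(d,k,r) \leq F(N+1,r)$. Extend the given colouring $\chi$ arbitrarily to block sequences of all lengths and let $D_1 < \dots < D_{N+1}$ be stable. Give each subset $\{i_1 < \dots < i_{d-1}\}$ of $[N]$ the colour $\chi(D_{i_1}, \dots, D_{i_{d-1}}, D_{N+1})$. By the choice of $N$, there is a set $K \subseteq [N]$ of size $k-1$ whose $(d-1)$-subsets all have the same colour $c$. If $I_1 < \dots < I_d$ are non-empty subsets of $K \cup \{N+1\}$, then $\min I_1, \dots, \min I_{d-1}$ lie in $K$, so stability implies that $\chi(D_{I_1}, \dots, D_{I_d}) = c$. The $k$ blocks $D_i$ with $i \in K \cup \{N+1\}$ are therefore as required.

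To estimate $F(N+1,r)$, let $r_i = r^{2^{N+1-i}}$ for $1 \leq i \leq N+1$ and $R = r_1$. Since $r_i = r_{i+1}^2$, Lemma~\ref{step} and \eqref{three} give $5RF(i+1,r_{i+1}) \leq \tw_2(5RF(i,r_i))$ for $1 \leq i \leq N$ and so
\[F(N+1,r) \leq \tw_{2N}\big(5r^{2^N}\big).\]
Colouring the $(d-1)$-subsets of $[r]$ by their least elements leaves no monochromatic set of size $d$, so $N > r$. Hence both $5$ and $r^{2^N}$ are at most $2^{2^{2N-1}}$ and $5r^{2^N} \leq \tw_2(2N)$, which proves Theorem~\ref{main}.

\vspace{1mm}

We end with a consequence for the finite form of Gowers' theorem~\cite{G92}. Let $G(h,k,r)$ be the least $n$ such that, for every $r$-colouring of the functions $[n] \rightarrow \{0, \dots, h\}$ which attain the value $h$, there are $k$ such functions $f_1, \dots, f_k$, with supports forming a block sequence, for which all the sums $\sum_i \max(f_i - a_i, 0)$ with $a_i \in \{0, \dots, h\}$ and $\min_i a_i = 0$ have the same colour. Then $G(1,k,r) = H(k,r)$ and Tyros~\cite{Ty} proved that, for $h \geq 2$,
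\[G(h,k,r) \leq MT(s, 2s-1, r^{\alpha}), \quad \mbox{where } s = (2h-1)G(h-1,k,r) \mbox{ and } \alpha = \sum_{i=1}^s i(h-1)^{i-1}.\]
From this he deduced a bound in $\mathcal{E}^7$. Inserting Theorems~\ref{main} and~\ref{hindman} lowers it to $\mathcal{E}^5$ and, for each fixed $h$, to $\mathcal{E}^4$.

\end{document}
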